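# From power laws to stretched exponentials: prethermalization of many-body periodic orbits via detuned flat bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a periodically driven classical Ising lattice, interactions can echo out the drive and produce linearly stable periodic orbits far from the high-frequency limit. Wang *et al.* recently found, from perturbative arguments and numerics, that a perturbation of momentum width $R$ survives for a time $R^{-W}$, where a larger $W$ requires couplings of longer range. We construct a single Ising coupling of fixed range for which this exponent diverges as the amplitude $\sigma$ of the perturbation decreases. We prove that the lifetime is at least $(e/R)^W$ periods, with $W\propto\sigma^{-1/19}$. At $R=1$ this is a stretched exponential in $1/\sigma$, valid for every perturbation and at every site of the infinite lattice. The construction uses flat quasiparticle bands that are slightly detuned between domains on all length scales, so that each domain almost conserves its own quasiparticle number.

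***Introduction.—*** A driven many-body system generally absorbs energy, and any order it displays lasts only until it has heated. The best understood way to delay heating is to drive at high frequency, which gives exponentially long prethermal regimes in quantum and classical spin systems [1,2].

Periodic orbits offer a route at finite frequency. Hou *et al.* [3] showed that Ising interactions can echo out a transverse field for selected states, and described the eventual heating through the nucleation of hot spots. Wang *et al.* [4] turned this echo into a family of stable periodic orbits (SPOs) with a quasiparticle band structure. For a packet of momentum width $R$ at a zero of order $W$ of the dispersion, they obtained the lifetime $\tau\sim R^{-W}$. Their derivation assumes Gaussian statistics and a numerically determined rate coefficient. It applies to narrow packets, and needs couplings of range at least $W-1$.

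Existing rigorous stability theory does not cover this setting. Nekhoroshev-type theorems for infinite lattices treat localized, finite-energy or specially ordered data [5,6], or neighbourhoods of tori with decaying actions [7]. At finite energy density, a stretched-exponential bound is known for an extensive invariant of a weakly coupled chain, in Gibbs average [8]. Around an SPO the couplings are strong and the initial state is out of equilibrium. The perturbation also has infinite total weight, which could collect at one place and ignite a hot spot.

Can band engineering then give more than a power law, and can it protect every initial state? We show that it can do both. We keep the drive of Ref. [4], at any parameters strictly inside its stable region, and change only the Ising couplings. One coupling of fixed range gives the law $R^{-W}$, as a proven lower bound, for all $W$ at once, provided the amplitude is below a threshold polynomial in $1/W$. Optimizing over $W$ gives a stretched exponential.

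***Model and Periodic Orbits.—*** We consider classical unit spins on the square lattice, with $\{S^a_{\mathbf r},S^b_{\mathbf r'}\}=\delta_{\mathbf{rr}'}\epsilon^{abc}S^c_{\mathbf r}$ and the $T$-periodic Hamiltonian

$$
H(t)=\begin{cases}-\tfrac12\sum_{\mathbf r\neq\mathbf r'}J_{\mathbf{rr}'}S^z_{\mathbf r}S^z_{\mathbf r'},&0\le t<T/2,\\[2pt]-g\sum_{\mathbf r}S^x_{\mathbf r},&T/2\le t<T.\end{cases}\tag{1}
$$

Let $\theta=gT/2\in(0,\pi)$. A state returns to itself after two periods if, at every site,

$$
\frac T2\sum_{\mathbf r'}J_{\mathbf{rr}'}S^z_{\mathbf r'}=\pi,\qquad S^y_{\mathbf r}=S^z_{\mathbf r}\tan\frac\theta2 .\tag{2}
$$

For nearest-neighbour coupling $J>0$, the uniform solution has $S^z=\pi/(2JT)$. It is linearly stable when $F_0=JTS^x\sin\theta<1$ [4]. We fix any $J,g,T$ with $0<F_0<1$.

We perturb the $y$ and $z$ components of an orbit $\mathbf S^{\rm PO}_{\mathbf r}$ by $\boldsymbol\delta_{\mathbf r}=(\delta S^y_{\mathbf r},\delta S^z_{\mathbf r})$, and determine $S^x_{\mathbf r}>0$ by normalization. With $\mathbf d=(1,1)$, we say that the perturbation has *amplitude* $\sigma$ and *width* $R\in(0,1]$ if

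$$
|\boldsymbol\delta_{\mathbf r}|\le\sigma,\qquad|\boldsymbol\delta_{\mathbf r}+\boldsymbol\delta_{\mathbf r+\mathbf d}|\le2R\sigma\qquad\text{for all }\mathbf r.\tag{3}
$$

For $R=1$ the second condition is automatic. For small $R$ it describes packets near the line $q_x+q_y=\pi$. These include the Gaussian packets of Ref. [4] at the X point $(\pi,0)$ and the K point $(\pi/2,\pi/2)$; see Sec. 2 of the Supplementary Material (SM).

***Detuned Flat Bands.—*** The couplings are built in three steps.

First, we pair the spins into dimers along $\mathbf d$ and couple only the dimers' total spins. Their lengths are then exactly conserved, as in frustrated ladders [9]. Half of the bands have zero frequency, and a packet of width $R$ excites the other half only with amplitude $O(R\sigma)$.

Second, we group four dimers into a cell and make the four remaining bands flat, with compact eigenmodes that extend over neighbouring cells. Generating flat bands by local rotations follows Ref. [10]. The system is not weakly coupled: each spin interacts with every spin of the four adjacent cells, with strength about $0.16J$ or $0.29J$.

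Third, we divide the lattice into boxes of $\ell\times\ell$ cells, colour the boxes with four colours, and shift the frequencies slightly according to the colour. A process of order below about $\ell/2$ cannot connect two boxes of the same colour. The shifts make every such process nonresonant if it changes the quasiparticle number of any box. We superpose these patterns for $\ell=4,16,256,\dots$, storing each in its own group of digits of the frequency.

The shifts can be made arbitrarily small, and the resulting SPO arbitrarily close to the uniform one of Ref. [4].

***Stretched-Exponential Prethermal Lifetime.—*** Our main result is the following.

**Theorem.** *There are constants $\kappa,C>0$, depending only on $J,g,T$, with the following properties. Put $\sigma_W=\kappa W^{-19}$.*

*(a) On $\mathbb Z^2$ there is one coupling, with $|J_{\mathbf{rr}'}|\le C$ and $J_{\mathbf{rr}'}=0$ for $|\mathbf r-\mathbf r'|_\infty>15$, and one orbit $\mathbf S^{\rm PO}$ obeying Eq. (2), such that the following holds for every integer $W\ge1$. Every initial state satisfying Eq. (3) with $0<\sigma\le\sigma_W$ obeys*

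$$
\sup_{\mathbf r}\big|\mathbf S_{\mathbf r}(2mT)-\mathbf S^{\rm PO}_{\mathbf r}\big|\le C(1+W^2R)\,\sigma\quad\text{for all integers}\quad0\le m\le\Big(\frac{\sigma_W}{R\sigma}\Big)^{W}.\tag{4}
$$

*Over these times, the squared deviation averaged over large squares stays below $C\sigma^2$.*

*(b) For each given $W$, the same conclusions hold on every $L\times L$ torus with $L$ a multiple of $32(W+1)$. The coupling is then spatially periodic, obeys the same bounds on strength and range, and does not depend on $L$.*

The deviation in Eq. (4) is at most $O(\sigma^{17/19})$, uniformly in $W$ and $R$. Since the coupling in (a) does not depend on $W$, we may choose $W$ to suit the initial state. For $\sigma\le\kappa/e$, the lifetime $\tau$ therefore satisfies

$$
\boxed{\;\frac\tau T\ \ge\ \Big(\frac eR\Big)^{W(\sigma)},\qquad W(\sigma)=\Big\lfloor\Big(\frac{\kappa}{e\sigma}\Big)^{1/19}\Big\rfloor.\;}\tag{5}
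$$

Equation (5) improves on the scaling of Ref. [4] in three ways.

1. The exponent of $1/R$ is unbounded at fixed interaction range.
2. No narrow packet is needed. At $R=1$, every small perturbation survives for a stretched-exponential time.
3. The bound is deterministic and holds at every site in the thermodynamic limit, so it also excludes rare hot spots.

The mechanism is explained in the End Matter, and the full proof is in the SM.

***Discussion.—*** We have shown that the lifetime of a many-body SPO can exceed every power of the inverse perturbation amplitude, at fixed driving frequency and with strong two-body couplings of fixed range.

Several tools have precedents. Incommensurate frequencies produce several emergent charges in Ref. [11], and site-dependent nonresonant coefficients protect local constraints in Ref. [12]. Normal forms that block transport across a barrier appear in work on disordered nonlinear lattices [13]. Our estimates follow the method of truncated formal integrals [14]. The new step is to conserve the number in boxes whose size grows with the perturbative order, using one hierarchy of detunings. Only four boxes enter any process, so the small denominators remain polynomial in the order.

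The result has limits. The couplings are finely tuned and are not those of Ref. [4], whose scaling we do not prove for its original couplings. At fixed $\sigma$, the exponent in Eq. (5) is finite. The constants are not optimized, and we give no upper bound on $\tau$. If the coupling on $\mathbb Z^2$ may depend on $W$, the number 19 improves to 6 (SM, Sec. 5). The optimal exponent, the effect of generic coupling errors, and the extension to quantum spins remain open.

## End Matter

***Microscopic Protection Mechanism.—*** This section interprets the proof and is not needed for it.

In Ref. [4], runaway heating starts when the perturbation becomes large somewhere and flips $S^x_{\mathbf r}$. A small perturbation can become locally large in three ways: linear waves can focus, nonlinear processes can create quasiparticles, and nonlinear processes can transport them.

Flat bands remove the first possibility. Nonresonant frequencies suppress the second, by making the total quasiparticle number almost conserved. The third remains, because nonlinearity generally restores transport in flat-band lattices [10], and a conserved total does not bound a local density in an infinite system. The detuning between boxes closes this last channel.

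The box size is set by a balance. Boxes of side $\ell$ are sealed up to order about $\ell/2$, which favours large boxes. However, if the whole content of a box collects on one mode, that mode reaches amplitude of order $\ell R\sigma$. Perturbation theory must still work at this amplitude, with denominators polynomially small in $\ell$. Both requirements are met when $\ell$ is a small power of $1/\sigma$, which gives Eq. (5).

## Supplementary Material

Throughout, $C$ denotes constants that depend only on $J,g,T$ and may change from line to line.

### SM 1. Couplings, Periodic Orbits and Flat Bands

The cell $c=(c_1,c_2)$ consists of the eight sites $(8c_1+k)\mathbf d+(0,c_2)$, $k=0,\dots,7$. Its four dimers are the pairs $k=(0,1),(2,3),(4,5),(6,7)$. We write $\hat1,\hat2$ for unit steps of $c$, and measure distances between cells in the maximum norm of $c$.

For $\mathbf r$ in dimer $i$ and $\mathbf r'$ in dimer $i'$, we set $J_{\mathbf{rr}'}=\mathcal J_{ii'}$, where $\mathcal J$ is symmetric. We need $\mathcal J_{ii}=0$, since Eq. (1) has no on-site term.

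On the four dimers of cell $c$, define the orthonormal vectors $e_0(c),\dots,e_3(c)$ by

$$
\tfrac12(1,1,1,1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,-1,1).
$$

Suppose we are given numbers $\lambda_{c0},\dots,\lambda_{c3}$ and $h_c$ such that

$$
(\lambda_{c0},\lambda_{c1},\lambda_{c2},\lambda_{c3};h_c)\ \text{ is within }\eta\text{ of }\ F_0\big(1,-1,-\tfrac12,\tfrac12;-\tfrac34\big)\ \text{ in each entry},\tag{S1}
$$

$$
h_c-h_{c-\hat1}=\sum_{a=0}^3\lambda_{ca}.\tag{S2}
$$

Here $\eta$ is fixed and small, depending only on $F_0$. In particular, all $\lambda_{ca}$ lie in a compact subset of $(-1,1)$. Section 4 supplies such numbers.

Define a symmetric, block-diagonal matrix $\Gamma$ as follows. Put $\Gamma e_0(c)=\lambda_{c0}e_0(c)$. On the span of $e_1(c),e_2(c+\hat1),e_3(c+\hat2)$, let $\Gamma$ be

$$
\Gamma_c=\begin{pmatrix}d_c&a_c&b_c\\a_c&h_c&0\\b_c&0&0\end{pmatrix},\qquad d_c=\sum_{a=1}^3\lambda_{ca}-h_c,\quad a_c^2=-\frac{\Pi_c(h_c)}{h_c},\quad b_c^2=\frac{\Pi_c(0)}{h_c},
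$$

where $\Pi_c(x)=\prod_{a=1}^3(x-\lambda_{ca})$. At the reference point of Eq. (S1), $a_c^2=5F_0^2/48$ and $b_c^2=F_0^2/3$. Both are therefore positive for small $\eta$.

Finally, let $\mathbf S^{\rm PO}=(X_c,Y_c,Z_c)$ on cell $c$ be the unit vector along $(1,\zeta_c\tan\frac\theta2,\zeta_c)$, with $\zeta_c=\pi\sin\theta/(2\lambda_{c0})$. For $\lambda_{c0}=F_0$ this is the orbit of Ref. [4]. Treating $X$ as a diagonal matrix, set

$$
\mathcal J=\frac{2}{T\sin\theta}\,X^{-1/2}\,\Gamma\,X^{-1/2}.\tag{S3}
$$

**Lemma 1.** *The block $\Gamma_c$ has eigenvalues $\lambda_{c1},\lambda_{c2},\lambda_{c3}$. The coupling (S3) is bounded, has zero diagonal and range at most 15, and $\mathbf S^{\rm PO}$ satisfies Eq. (2).*

*Proof.* The characteristic polynomial of $\Gamma_c$ is $(x-d_c)(x-h_c)x-a_c^2x-b_c^2(x-h_c)$. It has the same cubic and quadratic coefficients as $\Pi_c$, and agrees with $\Pi_c$ at $x=0$ and $x=h_c$. The two polynomials are thus equal.

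The four vectors $e_a(c)$ belong to different blocks, and all their entries have square $1/4$. For a dimer $i$ in cell $c$, Eq. (S2) then gives

$$
\Gamma_{ii}=\tfrac14\big(\lambda_{c0}+d_c+h_{c-\hat1}+0\big)=0 .
$$

Only equal or adjacent cells are coupled, which gives the range. The coupling is bounded because $X_c$ is bounded below.

The vector $X^{-1/2}Z$ is constant on each cell, so $\Gamma$ multiplies it by $\lambda_{c0}$ there. Hence $T(\mathcal JZ)_i=2\lambda_{c0}\zeta_c/\sin\theta=\pi$. Since each dimer has two spins, this is Eq. (2). ∎

### SM 2. Initial States and Quasiparticle Hamiltonian

**Gaussian packets.** In the ensembles of Ref. [4], each component of $\boldsymbol\delta_{\mathbf r}$ is a centred Gaussian. Its variance is the mean occupation $N_z$, and its spectrum has Gaussian width $R$ around X or K points $\mathbf q_0$.

At these points $e^{i\mathbf q_0\cdot\mathbf d}=-1$, so $|1+e^{i\mathbf q\cdot\mathbf d}|\le\sqrt2|\mathbf q-\mathbf q_0|$. The variance of $\boldsymbol\delta_{\mathbf r}+\boldsymbol\delta_{\mathbf r+\mathbf d}$ is therefore at most $CR^2N_z$. By a union bound, Eq. (3) holds on the torus with probability at least $1-1/L$ for $\sigma=C\sqrt{N_z\log L}$.

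**Reduction to dimers.** For dimer $i$, write its two spins as $\mathbf M_i\pm\mathbf D_i$. They feel the same field at all times, so $|\mathbf D_i|$ and $|\mathbf M_i|^2=1-|\mathbf D_i|^2$ are conserved.

The $\mathbf M_i$ evolve autonomously. In each period they precess about $z$ by the angle $T(\mathcal JM^z)_i$, and then about $x$ by $\theta$. We give them the standard spin bracket. Put

$$
u_i=M_i^z-Z_c,\qquad v_i=M^y_i\sin\theta+M_i^z\cos\theta-Z_c,\qquad G[u]=-\tfrac T2\,u\cdot\mathcal Ju,
$$

and let $\Phi_u,\Phi_v$ be the time-one flows of $G[u]$ and $G[v]$.

Since $T\mathcal JZ=\pi$, the one-period map is $P\circ\Phi_u$. Here $P$ is the rotation

$$
P(x,y,z)=(-x,\;-y\cos\theta+z\sin\theta,\;y\sin\theta+z\cos\theta).
$$

We have $P^2=1$ and $u\circ P=v$, so the two-period map is exactly $\Phi_v\circ\Phi_u$. Both $u$ and $v$ vanish at

$$
\mathbf M_i^*=(\tilde X_i,Y_c,Z_c),\qquad\tilde X_i=\sqrt{X_c^2-|\mathbf D_i|^2},
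$$

so this point is fixed by both flows.

Within a cell, each initial spin is the same smooth function of $\boldsymbol\delta_{\mathbf r}$. Equation (3) also implies $|\boldsymbol\delta_{\mathbf r+2\mathbf d}-\boldsymbol\delta_{\mathbf r}|\le4R\sigma$. For small $\sigma$ and dimers $i,i'$ in one cell, it follows that

$$
|\mathbf D_i|\le C\sigma,\qquad\big||\mathbf D_i|^2-|\mathbf D_{i'}|^2\big|\le CR\sigma^2,\qquad|\mathbf M_i(0)-\mathbf M_i^*|\le CR\sigma.\tag{S4}
$$

The last bound holds because the $y,z$ components of $\mathbf M_i(0)-\mathbf M_i^*$ are $(\boldsymbol\delta_{\mathbf r}+\boldsymbol\delta_{\mathbf r+\mathbf d})/2$, and both vectors have the same length and positive $x$ component.

**Quasiparticles.** We label modes by $j=(c,a)$, assign mode $j$ to cell $c$, and put $\omega_j=2\arcsin\lambda_j$. The *diameter* of a monomial $z^\mu\bar z^\nu$ is the largest distance between the cells of its modes. For $F=\sum F_{\mu\nu}(t)z^\mu\bar z^\nu$, define

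$$
\|F\|=\sup_j\sum_{\mu,\nu}(\mu_j+\nu_j)\sup_t|F_{\mu\nu}(t)|.
$$

**Lemma 2.** *Assume Eq. (3) with $\sigma$ small. Near $\mathbf M^*$ there are coordinates with $\{z_j,\bar z_j\}=-i$ in which the two-period map is the time-one map of*

$$
\mathcal H=-\sum_j\omega'_j|z_j|^2+V^{(2)}+V^{(3)}+\cdots.
$$

*Here $V^{(D)}$ is homogeneous of degree $D$, is 1-periodic in time, is smooth on each half period, and has monomials of diameter at most 2. Moreover,*

$$
|\omega_j'-\omega_j|\le C\sigma^2,\qquad\|V^{(2)}\|\le CR\sigma^2,\qquad\|V^{(D)}\|\le C^{D-2}\ \ (D\ge3),\qquad|z_j(0)|\le CR\sigma.
$$

*Proof.* Let $\varphi_i$ be the azimuth of $\mathbf M_i$, measured from that of $\mathbf M_i^*$, so that $\{\varphi_i,u_i\}=1$. To first order, $v_i=s_i^2\varphi_i+\beta_iu_i$, with $s_i^2=\tilde X_i\sin\theta$ and bounded $\beta_i$. The variables

$$
p_i=u_i/s_i,\qquad q_i=s_i\varphi_i+\beta_iu_i/s_i
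$$

are canonical. In them, $v_i=s_i(q_i+f_i)$, where $f_i(q_i,p_i)$ vanishes to second order and is analytic and bounded on a fixed complex neighbourhood of zero.

Let $E=\operatorname{diag}(\tilde X_i/X_c)^{1/2}$. By Eq. (S3), the map $\Phi_v\circ\Phi_u$ is generated by

$$
-2\,p\cdot E\Gamma E\,p\quad(0\le t<\tfrac12),\qquad-2\,(q+f)\cdot E\Gamma E\,(q+f)\quad(\tfrac12\le t<1).
$$

Let $\bar E$ be constant on each cell, equal to the value of $E$ on the cell's first dimer. By Eq. (S4), $\bar E=1+O(\sigma^2)$ and $E-\bar E=O(R\sigma^2)$. The matrix $\bar E\Gamma\bar E$ has the same blocks as $\Gamma$, and its eigenvalues satisfy $\lambda_j'=\lambda_j+O(\sigma^2)$. We diagonalize each block orthogonally.

Now keep only the quadratic Hamiltonian built from $\bar E\Gamma\bar E$. On a mode with eigenvalue $\lambda'=\sin(\omega'/2)$, its time-one map is

$$
q\mapsto q^+=q-2\lambda'p,\qquad p\mapsto p+2\lambda'q^+.
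$$

The variable

$$
z=\frac{q+ie^{i\omega'/2}p}{\sqrt{2\cos(\omega'/2)}}
$$

has $\{z,\bar z\}=-i$, and substitution gives $z\mapsto e^{i\omega'}z$.

Let $U(t)$ be the linear flow of this mode. The change of variables $U(t)e^{-i\omega't}$ is canonical, 1-periodic, uniformly bounded, and equal to the identity at integer times. It turns the retained quadratic part into $-\omega'|z|^2$.

The remaining quadratic part comes from $E-\bar E$, and the higher terms come from $f$. A dimer in cell $c$ involves only modes of the cells $c$, $c-\hat1$ and $c-\hat2$, and only equal or adjacent cells are coupled. Thus all diameters are at most 2. Each local term involves boundedly many modes, and each mode enters boundedly many terms. Cauchy's estimates give the bounds on $V^{(D)}$, and Eq. (S4) gives the bound on $z_j(0)$. ∎

### SM 3. Almost Conserved Box Occupations

Tile the cells by boxes $B$ of side $\ell$, and define

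$$
N_B=\sum_{j\in B}|z_j|^2,\qquad\mathcal N=\sup_BN_B.
$$

A monomial $z^\mu\bar z^\nu$ has charges $Q_B=\sum_{j\in B}(\mu_j-\nu_j)$. We call it *neutral* if all its charges vanish, and *charged* otherwise. Neutral monomials Poisson-commute with every $N_B$.

Given frequencies $\omega_j$, put $\Omega=\sum_j(\mu_j-\nu_j)\omega_j$. We call the frequencies *$(n,\ell,\alpha)$-nonresonant*, with $0<\alpha\le1$, if

$$
|e^{i\Omega}-1|\ge\alpha\quad\text{for every charged monomial of degree}\le n+2\text{ and diameter}\le2n.
$$

**Lemma 3.** *Let $n\ge1$ and $\ell\ge2n+2$. Let $\mathcal H=H_0+\sum_{k\ge1}V_k$, where $H_0=-\sum_j\omega_j|z_j|^2$ has bounded, $(n,\ell,\alpha)$-nonresonant frequencies. Suppose $V_k$ is 1-periodic and piecewise smooth in time, has monomials of degree between $2$ and $k+2$ and diameter at most 2, and satisfies $\|V_k\|\le\varepsilon^k$. Assume*

$$
x:=\frac{\alpha}{1000\,n\,\varepsilon}\ge1 .
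$$

*If $\mathcal N(0)\le1/4$, then $\mathcal N(t)\le2\mathcal N(0)$ for $0\le t\le x^{n+1}$.*

*Proof. Step 1: two inequalities.* Write $a_j=\mu_j+\nu_j$ for the multiplicities in one monomial, and $b_j$ for those in another. The contribution of mode $l$ to their bracket has coefficient at most $a_lb_l$ in modulus, and multiplicity at most $a_j+b_j$ at mode $j$. Summing gives

$$
\|\{F,G\}\|\le(\deg F+\deg G)\,\|F\|\,\|G\|.\tag{S5}
$$

If all $|z_j|\le1$ and the degree is $D\ge2$, the inequality of arithmetic and geometric means gives

$$
|z^\mu\bar z^\nu|\le\sum_j\frac{a_j}{D}|z_j|^D\le\frac12\sum_ja_j|z_j|^2.
$$

So if $F$ has no terms of degree below 2 and involves at most nine boxes, then

$$
|F|\le\tfrac92\|F\|\,\mathcal N\qquad\text{whenever }\mathcal N\le1.\tag{S6}
$$

*Step 2: formal normal form.* Assign the formal order $k$ to $V_k$ and order 0 to $H_0$ and $N_B$, and let orders add under brackets. A nonzero bracket of two monomials requires a shared mode. Hence every expression of order $k$ below has degree between $2$ and $k+2$, and diameter at most $2k$. All coefficients of brackets are finite sums.

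Put $\mathcal DF=\partial_tF+\{F,H_0\}$. This is a derivation of the bracket, so we may adjoin an element $K_0$ with $\{F,K_0\}=\mathcal DF$. With $V=\sum_kV_k$ and $K=K_0+V$, the derivative along trajectories is $\dot F=\{F,K\}$.

For $A=\sum_{k=1}^nA_k$, with $A_k$ of order $k$, put $\mathcal L=\{\cdot,A\}$. As formal series,

$$
e^{\mathcal L}K=K_0-\mathcal DA+\mathcal Y,\qquad\mathcal Y=e^{\mathcal L}V-\sum_{s\ge1}\frac{\mathcal L^s(\mathcal DA)}{(s+1)!}.\tag{S7}
$$

The order-$k$ part $\mathcal Y_k$ involves only $A_1,\dots,A_{k-1}$. We choose $A_k$ recursively so that $\mathcal DA_k$ is the charged part of $\mathcal Y_k$.

For each charged monomial, this requires solving $\dot a+i\Omega a=y$ for its coefficient. The continuous periodic solution is

$$
a(t)=\frac1{e^{i\Omega}-1}\int_0^1e^{i\Omega s}y(t+s)\,ds .
$$

Therefore $\|\mathcal DA_k\|\le\|\mathcal Y_k\|$ and $\|A_k\|\le\|\mathcal Y_k\|/\alpha$. By construction, $e^{\mathcal L}K-K_0$ is neutral through order $n$.

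*Step 3: size of the generator.* Put $y_k=5n\|\mathcal Y_k\|/\alpha$. In a bracket of total order at most $n$, the two degrees sum to at most $n+4\le5n$. For such brackets, Eq. (S5) gives $\|\{F,A_k\}\|\le y_k\|F\|$.

Let $\Sigma_k=\sum_{i\le k}y_ix^i$, with $\Sigma_0=0$. Since $\varepsilon x=\alpha/(1000n)$, we have

$$
\frac{5n}\alpha\sum_{l\ge1}(\varepsilon x)^l\le\frac1{100}.
$$

Bounding Eq. (S7) term by term gives, for $k\le n$,

$$
\Sigma_k\le\frac{e^{\Sigma_{k-1}}}{100}+\big(e^{\Sigma_{k-1}}-1-\Sigma_{k-1}\big).
$$

By induction, $\Sigma_n\le1/50$.

*Step 4: dressed occupations.* Let $N_{B,k}$ be the order-$k$ part of $e^{-\mathcal L}N_B$, and let $\tilde N_B=\sum_{k=0}^nN_{B,k}$. This is a polynomial in the modes within distance $2n$ of $B$, with coefficients continuous in time. Since $\|N_B\|=2$,

$$
\sum_{k=1}^n\|N_{B,k}\|x^k\le2\big(e^{1/50}-1\big)<\frac1{24}.
$$

Equation (S6) and $x\ge1$ then give

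$$
|\tilde N_B-N_B|\le\tfrac14\,\mathcal N.\tag{S8}
$$

By Step 2, the series $\{e^{-\mathcal L}N_B,K\}=e^{-\mathcal L}\{N_B,e^{\mathcal L}K\}$ vanishes through order $n$. This leaves the exact identity

$$
\frac{d\tilde N_B}{dt}=\sum_{k=0}^n\ \sum_{l>n-k}\{N_{B,k},V_l\}.
$$

By Eq. (S5), and since $k+l\ge n+1$, the norm of the right side is at most

$$
x^{-n-1}\Big(\sum_{k=0}^n\|N_{B,k}\|x^k\Big)\sum_{l\ge1}(n+l+4)(\varepsilon x)^l\le\frac{x^{-n-1}}{80}.
$$

Here the first sum is below $2.05$. The second is below $0.00602$, because $n+l+4\le6nl$ and $\varepsilon x\le10^{-3}/n$.

All modes involved lie within distance $2n+2\le\ell$ of $B$, hence in at most nine boxes. Equation (S6) gives

$$
\Big|\frac{d\tilde N_B}{dt}\Big|\le\frac{x^{-n-1}}{16}\,\mathcal N.\tag{S9}
$$

*Step 5: continuation.* Let $\mathcal N^*(t)=\sup_{s\le t}\mathcal N(s)$. The vector field is uniformly bounded for $\sup_j|z_j|\le2$, so $\mathcal N^*$ is continuous while it is at most 1. During that time, and for $t\le x^{n+1}$, Eqs. (S8) and (S9) imply

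$$
\mathcal N^*(t)\le\tfrac54\mathcal N(0)+\big(\tfrac14+\tfrac1{16}\big)\mathcal N^*(t).
$$

Thus $\mathcal N^*(t)\le\frac{20}{11}\mathcal N(0)<\frac12$. The value 1 is never reached, and the lemma follows. ∎

### SM 4. Engineering the Quasiparticle Frequencies

At box size $\ell$, give cell $c$ a colour $\chi\in\{1,2,3,4\}$ according to the parities of $\lfloor c_1/\ell\rfloor$ and $\lfloor c_2/\ell\rfloor$. Distinct boxes of equal colour are more than $\ell$ apart. A monomial of diameter below $\ell$ thus meets at most one box of each colour. We write $Q_\chi$ for its charge in that box.

**Lemma 4.** *(a) On $\mathbb Z^2$ there is one choice of parameters obeying Eqs. (S1) and (S2) with the following property. For every $W\ge1$, the frequencies $\omega_j=2\arcsin\lambda_j$ are $(W,\ell,\alpha)$-nonresonant for some $\ell$ with $2W+2\le\ell\le16W^2$ and for $\alpha=W^{-16}/C$.*

*(b) For each $W$ there is a choice of period $2\ell$ in $c_1$ and $c_2$, with $\ell=2W+2$, that obeys Eqs. (S1) and (S2) and is $(W,\ell,\alpha)$-nonresonant with $\alpha=W^{-17}/C$.*

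*Proof of (a).* Let $\ell_k=2^{2^k}$ for $k\ge1$, and let $\chi_k(c)$ be the colour at box size $\ell_k$. Fix an integer $P_0\ge5\pi/\eta$, and define

$$
P_k=P_{k-1}\ell_k^4,\qquad\xi_c=\sum_{k\ge1}\frac{\ell_k^{-\chi_k(c)}}{P_{k-1}}.\tag{S10}
$$

Call $\lambda$ *admissible* at $c$ if $2\arcsin\lambda\in2\pi(\xi_c+\mathbb Z/P_0)$. Every point of $[-1,1]$ is within $\Delta=\pi/P_0$ of an admissible value.

Choose admissible $\lambda_{c0},\lambda_{c1},\lambda_{c2}$ within $\Delta$ of their reference values. In each row, set $h_c=-3F_0/4$ at $c_1=0$.

For $c_1=1,2,\dots$, choose an admissible $\lambda_{c3}$ so that $h_c$, defined by Eq. (S2), is within $\Delta$ of $-3F_0/4$. For $c_1=0,-1,\dots$, do the same, solving Eq. (S2) for $h_{c-\hat1}$. Each $\lambda_{c3}$ is chosen once and lies within $5\Delta\le\eta$ of $F_0/2$. So Eqs. (S1) and (S2) hold.

Given $W$, take the least $k$ with $\ell_k\ge2W+2$, and put $\ell=\ell_k$. Then $\ell\le(2W+2)^2\le16W^2$.

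Consider a charged monomial of degree at most $W+2<\ell$ and diameter at most $2W$. The terms of Eq. (S10) with index below $k$ are multiples of $1/P_{k-1}$. Hence

$$
\frac\Omega{2\pi}\in\frac{\mathbb Z}{P_{k-1}}+\frac I{P_k}+\vartheta,\qquad I=\sum_{\chi=1}^4Q_\chi\,\ell^{4-\chi},
$$

where the terms with index above $k$ contribute

$$
|\vartheta|\le\ell\sum_{i>k}\frac1{P_{i-1}\ell_i}\le\frac{2\ell}{P_k\ell^2}\le\frac1{2P_k}.
$$

Let $\chi$ be the largest colour with $Q_\chi\ne0$. Since $|Q_\chi|<\ell$, the integer $I$ is not divisible by $\ell^{5-\chi}$, and hence not by $\ell^4=P_k/P_{k-1}$. It follows that

$$
\operatorname{dist}(\Omega/2\pi,\mathbb Z)\ge\frac1{2P_k},\qquad|e^{i\Omega}-1|\ge\frac2{P_k}.
$$

Finally, $\prod_{i\le k}\ell_i\le\ell^2$ gives $P_k\le P_0\ell^8\le CW^{16}$.

*Proof of (b).* Set $h_c=-3F_0/4$ everywhere, and let $\omega_{ca}=\omega_{\chi a}$ depend only on the colour and the band. Equation (S2) becomes

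$$
\sum_{a=0}^3\sin(\omega_{\chi a}/2)=0\qquad(\chi=1,\dots,4).\tag{S11}
$$

We use the following theorem of Kleinbock and Margulis [15]. Let $\mathcal M\subset\mathbb R^D$ be a connected real-analytic submanifold contained in no affine hyperplane. Then, for almost every $\mathbf y\in\mathcal M$ and every $s>D$, only finitely many $\mathbf k\in\mathbb Z^D$ satisfy $\operatorname{dist}(\mathbf k\cdot\mathbf y,\mathbb Z)\le|\mathbf k|^{-s}$.

Near the reference point, Eq. (S11) defines a product of four analytic hypersurfaces in $\mathbb R^4$. None of them lies in a hyperplane, since the normal $(\cos(\omega_{\chi a}/2))_a$ changes direction along it. The product therefore lies in no hyperplane of $\mathbb R^{16}$.

We can thus fix one point $\boldsymbol\omega$, independent of $W$ and compatible with Eq. (S1), such that

$$
\operatorname{dist}(\mathbf k\cdot\boldsymbol\omega/2\pi,\mathbb Z)\ge|\mathbf k|^{-17}/C\qquad\text{for all }\mathbf k\ne0.
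$$

The finitely many exceptions are absorbed into $C$. None of them is an exact resonance, since all its multiples would then be exceptions too.

A charged monomial of degree at most $W+2$ and diameter at most $2W$ has $\Omega=\mathbf k\cdot\boldsymbol\omega$, with $|\mathbf k|\le W+2$ and $\sum_ak_{\chi a}=Q_\chi$. So $\mathbf k\neq0$, and the claim follows. ∎

### SM 5. Proof of the Prethermal Lifetime Bound

Take the parameters of Lemma 4 and the coupling and orbit of Lemma 1. On an $L\times L$ torus, the cells form the torus $\mathbb Z_{L/8}\times\mathbb Z_L$. The pattern in case (b) fits on it when $32(W+1)$ divides $L$. In both cases,

$$
\frac{W\ell}{\alpha}\le CW^{19},\qquad\ell\le16W^2.\tag{S12}
$$

Consider an initial state obeying Eq. (3) with $\sigma\le\kappa W^{-19}$, and apply Lemma 2. Replacing $\omega_j$ by $\omega_j'$ changes each relevant $\Omega$ by at most $C(W+2)\sigma^2$. For small $\kappa$ this is below $\alpha/2$. The frequencies $\omega'_j$ are therefore $(W,\ell,\alpha/2)$-nonresonant.

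Let $C_1\geq1$ be a constant with $|z_j(0)|\le C_1R\sigma$, and put $\rho=4C_1\ell R\sigma$. Rescale $z\to\rho z$ and $\mathcal H\to\mathcal H/\rho^2$, which preserves the form of the equations of motion. A box contains $4\ell^2$ modes, so $\mathcal N(0)\le1/4$.

In the rescaled variables, define

$$
V_1=V^{(2)}+\rho V^{(3)},\qquad V_k=\rho^kV^{(k+2)}\quad(k\ge2).
$$

Since $R\sigma^2\le\rho$, Lemma 2 gives $\|V_k\|\le\varepsilon^k$ with $\varepsilon=C\rho$. For small $\kappa$, the region $\sup_j|z_j|\le2$ lies inside the coordinate neighbourhood of that lemma.

Now apply Lemma 3 with $n=W$. By Eq. (S12), for small enough $\kappa$,

$$
x=\frac{\alpha/2}{1000\,W\varepsilon}\ge\frac{1}{CW^{19}R\sigma}\ge\frac{\sigma_W}{R\sigma}\ge1.
$$

Hence $\mathcal N(m)\le1/2$ for all $0\le m\le(\sigma_W/R\sigma)^W$.

Undoing the rescaling gives $|\mathbf M_i(2mT)-\mathbf M_i^*|\le C\ell R\sigma$. We also have $|\mathbf M_i^*-\mathbf S^{\rm PO}|\le C\sigma^2$, and the conserved lengths obey $|\mathbf D_i|\le C\sigma$. Each spin equals $\mathbf M_i\pm\mathbf D_i$, so

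$$
\big|\mathbf S_{\mathbf r}(2mT)-\mathbf S_{\mathbf r}^{\rm PO}\big|\le C\sigma+C\ell R\sigma\le C(1+W^2R)\sigma .
$$

This is Eq. (4).

The unscaled occupation of each box is at most $\rho^2/2\le C\ell^2R^2\sigma^2$, and the dimers of a box involve only modes of that box and its neighbours. The mean squared deviation over each box is therefore at most $C\sigma^2$. This completes the proof of the theorem. ∎

For Eq. (5), note that $W=W(\sigma)$ gives $\sigma_W\ge e\sigma$.

Finally, suppose the coupling on $\mathbb Z^2$ may depend on $W$. Keep a single term in Eq. (S10), with box size $\ell=2W+2$. The proof of Lemma 4(a) then gives $\alpha=W^{-4}/C$, so that $W\ell/\alpha\le CW^6$. The argument above proves Eq. (4) with $\sigma_W=\kappa W^{-6}$.
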